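\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bin}{\mathrm{Bin}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{On the Bias of Multi-Source Traceroute Sampling:\\
or, How Many Sources Does It Take?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maps of the Internet are assembled from traceroutes, and the traceroutes sent
from one source form, to a first approximation, a breadth-first search tree.
Achlioptas, Clauset, Kempe and Moore computed the degree distribution of this
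tree in a random graph with given degrees, and showed how far it can be from the
truth. The usual remedy is to add sources. They left the analysis of this remedy
open, since trees with different roots are strongly correlated.

We determine the degree distribution of the union of $k$ trees, and find a
transition at degree exponent $3$. If the degrees have finite variance, we give
an explicit generating function for every $k$. The fraction of missed edges
decays exponentially in $k$, at an exact rate that depends only on the ratio of
the first two moments of the degrees. If the degrees follow a power law with
exponent $2<\alpha<3$, then $n^{o(1)}$ sources all see the same tree, up to
$o(n)$ edges. To see almost all edges, $n^{(3-\alpha)\gamma+o(1)}$ sources are
necessary and sufficient, where $n^{\gamma+o(1)}$ is the maximum degree. We also
compute the observed distribution for every polynomial number of sources.
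\end{abstract}

\section{Introduction}

Much of what is believed about the shape of the Internet, including the power
law reported by Faloutsos et al.~\cite{FFF}, rests on traceroute measurements. A
few computers, the \emph{sources}, send packets to many destinations, and the
links that the packets cross are recorded. In the standard idealization, packets
follow shortest paths and every node is a destination. Each source then reveals
a breadth-first search (BFS) tree, and the map is the union of these trees.

One tree is a biased sample. Lakhina et al.~\cite{LBCX} found in experiments
that its degrees can follow a power law when those of the graph are Poisson, and
Clauset and Moore~\cite{CM} explained this analytically. Achlioptas, Clauset,
Kempe and Moore~\cite{ACKM} then computed the degree distribution of the tree
for random graphs with minimum degree at least $3$ and degree distribution
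bounded by a power law of exponent $\alpha>2$. Later work refined the picture
for one source. Cohen, Gonen and Wool~\cite{CGW} bounded the error in the
observed exponent. Bhamidi, Goodman, van der Hofstad and Komj\'athy~\cite{BGHK}
treated graphs with random edge weights, expressed the observed degree through
limits of branching processes, and related their expression to the formula
of~\cite{ACKM}.

Real surveys use several sources, and the evidence on how much this helps is
mixed. Barford et al.~\cite{BBBC} measured quickly diminishing returns, while
the simulations of~\cite{CM} suggest that the bias can be overcome by a number
of sources linear in the mean degree. There are further simulations~\cite{GLM}
and mean-field approximations~\cite{DABVV,DA}, and Flaxman and Vera~\cite{FV}
analyzed a two-source degree estimator in $G(n,p)$ with $np\gg\log n$.
Both~\cite{ACKM} and~\cite{BGHK} pose the case of several sources as an open
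problem. To our knowledge, the observed distribution in a sparse random graph
has not been determined even for two sources.

We therefore ask: what is the degree distribution of the union of $k$ BFS trees,
and how large must $k$ be for the bias to disappear?

\subsubsection*{Our Results}

We work in the configuration model. Each vertex $u$ of $n$ has $d_u$
\emph{copies}, and the edges of $G$ are given by a uniformly random matching of
the $\ell=\sum_u d_u$ copies. The copies of each vertex are numbered before the
matching is drawn, and BFS processes them in that order. Let $\CC$ be the
largest component, and let $T_s$ be the BFS tree with root $s$. The sources
$s_1,\dots,s_k$ are independent uniform vertices of $\CC$, and the
\emph{observed graph} is $G_k=T_{s_1}\cup\dots\cup T_{s_k}$. We write $A^\obs_j$
for the number of vertices of $\CC$ with degree $j$ in $G_k$.

Let $D_n$ be the degree of a uniform vertex. We always assume that $D_n$
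converges in distribution to some $D$ with $\Pr[D=j]=a_j$, and that
$\E D_n\to\delta=\E D\in(0,\infty)$. Put
\[
 g(z)=\sum_j a_jz^j,\qquad h(z)=\frac{g'(z)}{\delta},\qquad
 \nu=h'(1)=\frac{\E D^2}{\E D}-1 .
\]
In this notation, the formula of~\cite{ACKM} for $k=1$ says that a vertex of
degree $d$ has observed degree
\begin{equation}\label{eq:ackm}
 1+\bin\big(d-1,\;h(h(t))/t\big),
\end{equation}
where $t$ is the maximum of $d$ independent uniform variables in $[0,1]$.

\begin{definition}
The degree sequence is \emph{light} if $\E D_n^2\to\E D^2<\infty$ and $\nu>1$.
It is \emph{heavy}, with exponent $\alpha\in(2,3)$ and cutoff $\gamma>0$, if all
degrees are at least $3$, the maximum degree is $\Delta=n^{\gamma+o(1)}$, and
there are constants $c,C>0$ such that
$c\,x^{1-\alpha}\le\Pr[D_n\ge x]\le C\,x^{1-\alpha}$ for $1\le x\le\Delta$.
\end{definition}

Light sequences may contain degrees $0$, $1$ and $2$; the condition $\nu>1$ says
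that there is a giant component. For heavy sequences we necessarily have
$\gamma\le1/(\alpha-1)$, with equality for an untruncated power law.

Let $X_0=1,X_1,X_2,\dots$ be the generation sizes of a branching process whose
offspring generating function is $h$. For $1<\nu<\infty$, the Seneta--Heyde
theorem~\cite{Seneta,Heyde} gives constants $c_r$ with $c_{r+1}/c_r\to\nu$ such
that $X_r/c_r$ converges almost surely to a finite limit $W$, which is positive
almost surely on survival. Below, $W',W_1,W_2,\dots$ are independent copies of
$W$, and $0/0=0$.

\begin{theorem}\label{thm:light}
Let the degree sequence be light and let $k$ be fixed. For each $j$,
$A_j^\obs/n$ converges in probability to the coefficient of $z^j$ in
\begin{equation}\label{eq:gk}
 g_k^\obs(z)=\sum_d a_d\sum_{m=0}^d\binom dm z^{d-m}(1-z)^m\,
 \E\big[q_{d,m}^{\,k}\big],
\end{equation}
where
\[
 q_{d,m}=\sum_{J\subseteq\{1,\dots,m\}}(-1)^{|J|}\,
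 \frac{W_{m+1}+\dots+W_d}{W_1+\dots+W_d+(\nu^2-1)\sum_{i\in J}W_i}\;.
\]
The number of edges of $\CC$ missing from $G_k$, divided by $\ell/2$, converges
in probability to
\begin{equation}\label{eq:miss}
 \miss_k=\E\left[\left(\frac{(\nu^2-1)\,WW'}{(W+\nu W')(W'+\nu W)}\right)^{\!k}\,\right]
 \le\left(\frac{\nu-1}{\nu+1}\right)^{\!k},
\end{equation}
and $\miss_k^{1/k}\to(\nu-1)/(\nu+1)$ as $k\to\infty$.
\end{theorem}

Thus $\frac{\E D^2}{2\,\E D}\log(1/\eps)$ sources miss at most a fraction $\eps$
of the edges, however large the graph. For heavy sequences, the ratio
$\E D_n^2/\E D_n$ is $n^{\kappa^*+o(1)}$, where
\[
 \kappa^*=(3-\alpha)\gamma .
\]
It is again the right number of sources.\footnote{We write w.h.p.\ for ``with
probability tending to $1$ as $n\to\infty$.''}

\begin{theorem}\label{thm:heavy}
Let the degree sequence be heavy and let $k=n^{\kappa+o(1)}$ for a constant
$\kappa\ge0$. Then w.h.p.:
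\begin{enumerate}
\item[(a)] If $\kappa=0$, then $G_k$ has only $o(n)$ edges outside $T_{s_1}$,
and its limiting degree distribution is the single-source
distribution~\eqref{eq:ackm}.
\item[(b)] If $0<\kappa<\kappa^*$, then $G_k$ has $\Omega(n)$ edges outside
$T_{s_1}$, and misses $\Omega(n)$ edges of $G$.
\item[(c)] If $\kappa\ge\kappa^*$, then $G_k$ misses only $o(n)$ edges of $G$.
\end{enumerate}
\end{theorem}

For an untruncated power law with $\alpha=5/2$, for instance, polylogarithmically
many sources are no better than one, and about $n^{1/3}$ are needed.

Theorem~\ref{thm:heavy} follows from an exact formula. Put $\sigma=\alpha-2$.
Davies~\cite{Davies} proved that if the offspring tail is of order
$x^{-\sigma}$ with $0<\sigma<1$, then $\sigma^r\log X_r$ converges almost surely
to a finite limit, which we call $Y$. Given $0<y\le z$, multiply both numbers by
the same power of $\sigma$ so that $z\le\sigma\gamma$, and then iterate
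\begin{equation}\label{eq:map}
 (y,z)\mapsto\big(\,y+(1-\sigma)\min(\gamma,\,y/\sigma,\,1-z),\;\;
 z+(1-\sigma)\min(\gamma,\,z/\sigma,\,1-z)\,\big).
\end{equation}
The difference of the two coordinates becomes constant after finitely many
steps. Call this constant $\Gamma(y,z)$, and put $\Gamma(y,z)=0$ for $y>z$.
Finally, let
\[
 \Phi_\omega(y,y')=\min\big\{\Gamma(\omega y,\omega y'/\sigma),\;
 \Gamma(\omega y',\omega y/\sigma)\big\}.
\]

\begin{theorem}\label{thm:exact}
In the setting of Theorem~\ref{thm:heavy}, let $Y_1,Y_2,\dots$ be independent
copies of $Y$, independent of $D$, and let
$Y_i'=\sigma\max\{Y_l:l\le D,\ l\ne i\}$. Then for each $j$,
\[
 \frac{A^\obs_j}{n}-
 \Pr\Big[\,\big|\{i\le D:\Phi_{1/\log n}(Y_i,Y_i')\le\kappa\}\big|=j\,\Big]
 \longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

Since $\Phi_{\sigma\omega}=\Phi_\omega$, this distribution is a periodic
function of $\log\log n$. The borderline exponent $\alpha=3$ belongs to the
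heavy side of the transition.

\begin{proposition}\label{prop:three}
Suppose that all degrees are at least $3$ and that $\Pr[D\ge x]=\Theta(x^{-2})$.
For every fixed $k$, w.h.p.\ $G_k$ has only $o(n)$ edges outside $T_{s_1}$.
\end{proposition}

The proofs reverse the search. Instead of growing $k$ correlated trees from the
sources, we grow one ball around the vertex whose degree we want, and follow all
the sources into it (Section~\ref{sec:process}). Their routes then behave like
lineages in an exchangeable population model of the kind introduced by
Cannings~\cite{Cannings}. With finite variance the lineages merge only near the
target, which gives the expected distribution in Section~\ref{sec:expected} and
concentration in Section~\ref{sec:concentration}. Section~\ref{sec:heavy} treats
infinite variance, and Section~\ref{sec:examples} works out two examples.

This reversed process is a competition among the edges of the target, and we use
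ideas from the study of competing infections. Ahlberg, Deijfen and
Janson~\cite{ADJ} showed, for exponential edge weights and finite variance, that
the shares of two equally fast competitors are decided early. For $2<\alpha<3$,
the picture of doubly exponential growth up to the hubs, followed by a descent
to low degrees, comes from work on distances~\cite{HHZ} and from van der Hofstad
and Komj\'athy~\cite{HK}. The latter break ties by a coin toss, and show that a
competitor with a much worse start gets polynomially many vertices, with an
exponent periodic in $\log\log n$. Our Lemma~\ref{lem:basin} is a counterpart of
that result for the tie-breaking of BFS, under which any worse start loses.

\section{A Backward Process}\label{sec:process}

We write $c,C$ for positive constants that may change from line to line, and
$\vol(A)$ for the number of copies of the vertices in $A$. We write $o_R(1)$ for
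a quantity whose $\limsup$ as $n\to\infty$ tends to $0$ as $R\to\infty$. Three
standard facts are used throughout.
\begin{enumerate}
\item[(F1)] For fixed $R$, the empirical distribution of the balls of radius $R$
in $G$ converges in probability to the law of the corresponding ball in the
\emph{limit tree}. Its root has $D$ copies, and behind each copy is an
independent branching process distributed as $(X_r)$, where $X_0=1$ counts the
copy itself~\cite[Chapter~4]{Hofstad}.
\item[(F2)] If $1<\nu\le\infty$, then $|\CC|/n$ converges in probability to the
probability that the limit tree is infinite, which is positive~\cite{MR,BR}.
\item[(F3)] $D_n$ is uniformly integrable. Hence a set of $o(n)$ vertices has
volume $o(n)$, and only $o(n)$ vertices lie within a fixed distance of it.
\end{enumerate}

\subsection{Breadth-first search}

The \emph{word} of a path lists the numbers of the copies through which it
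leaves its successive vertices. We order words first by length and then
lexicographically. The \emph{route} from $s$ to a vertex set $S$ is the path
from $s$ to $S$ with the smallest word. It leaves each vertex through the lowest
copy that leads closer to $S$, so two routes to $S$ stay together once they
meet.

By induction on depth, BFS from $s$ enqueues vertices in the order of the words
of their routes, and the parent of a vertex is its neighbor with the smallest
word. Thus the path from $s$ to $v$ in $T_s$ is the route from $s$ to $v$.

The route to $v$ identifies the parent of $v$. To identify its children as well,
we enlarge the target. Let $J$ be a set of copies of $v$, leading to neighbors
$w_i$ for $i\in J$, and let $S_J$ consist of $v$, these $w_i$, and all their
neighbors. For a copy $l\notin J$ of $v$, let $\EE_s(v,l,J)$ be the event that,
in $T_s$, copy $l$ joins $v$ to its parent and every copy in $J$ joins $v$ to a
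child.

\begin{lemma}\label{lem:pattern}
Suppose that the ball of radius $3$ around $v$ is a tree and that $s\notin S_J$.
Then $\EE_s(v,l,J)$ holds if and only if the route from $s$ to $S_J$ ends with
copy $l$.
\end{lemma}

\begin{proof}
The vertex $w_i$ is a child of $v$ exactly when $v$ has the smallest word among
the neighbors of $w_i$. Moreover, $w_i$ never has the smallest word in $S_J$,
because its parent lies in $S_J$. So $\EE_s(v,l,J)$ says that $v$ has the
smallest word in $S_J$ and that its route ends with $l$.
\end{proof}

\subsection{Exposure by layers}

Let $S=S_J$ for some $v$ and $J$; the case $J=\emptyset$ gives $S=\{v\}$. We
find $S$ by exposing the copies in $J$ and then the copies of the $w_i$. Let
$L_r$ be the set of vertices at distance $r$ from $S$, and let
$B_r=L_0\cup\dots\cup L_r$. Let $H_0$ be the set of unexposed copies of $S$. For
$r\ge1$, let $H_r$ be the set of copies of $L_r$ that are not matched into
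$L_{r-1}$. Write $Z_r=|H_r|$ and $V_r=\vol(B_r)$, so that
\begin{equation}\label{eq:vol}
 V_{r+1}\le V_r+Z_r+Z_{r+1}.
\end{equation}
Let $\FF_r$ record the exposure of $S$ and the partners of
$H_0,\dots,H_{r-1}$. Given $\FF_r$, the copies in $H_r$ and those outside $B_r$
are matched uniformly.

The \emph{color} of a vertex outside $S$ is the copy in $H_0$ with which its
route to $S$ ends. For $r\ge1$, a copy in $H_r$ has the color of its vertex, and
each copy in $H_0$ is its own color. Colors within $B_r$ are determined by
$\FF_r$. Having fixed a color, we write $K_r$ for the number of copies of that
color in $H_r$. Lemmas~\ref{lem:sym}, \ref{lem:hit} and~\ref{lem:step} also
apply with all colors merged into one, so that $K_r=Z_r$.

\begin{lemma}\label{lem:sym}
Condition on $\FF_r$, and suppose that $Z_r>0$.
\begin{enumerate}
\item[(i)] Let $u\notin B_r$ be fixed, or let $u$ be a source. Given that $u$ is
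at a specified finite distance greater than $r$ from $S$, it has the chosen
color with probability $K_r/Z_r$.
\item[(ii)] Given that the routes from $s_1$ and $s_2$ to $S$ enter $B_r$ from
outside through different copies, these copies form a uniformly random ordered
pair of distinct elements of $H_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply a permutation $\pi$ of $H_r$ to the unexposed part of the matching. This
preserves its distribution. Since $B_r$ is connected by exposed edges, it also
preserves the vertex set of every component, and hence the law of the sources.
A route to $S$, stopped on reaching $B_r$, is the route to $B_r$. Words of paths
to $B_r$ involve only copies outside $B_r$, so they do not change. Therefore a
route that entered through $x$ now has the same length and enters through
$\pi(x)$. Both claims follow.
\end{proof}

We also need a lower bound on the growth of a color. Let $I_u$ indicate that
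exactly one copy of $u\notin B_r$ is matched into $H_r$, and that its partner
has the chosen color. Such a vertex has that color and contributes $d_u-1$ to
$K_{r+1}$.

\begin{lemma}\label{lem:hit}
Condition on $\FF_r$, and suppose that $V_r\le\ell/2$. Let $A$ be a set of
vertices outside $B_r$ with degrees at most $M$, and put
\[
 N=\sum_{u\in A}(d_u-1)I_u,\qquad
 \rho=\frac{K_r}{\ell}\sum_{u\in A}d_u(d_u-1).
\]
If $\rho>0$ and $0<\eta<1$, then
$\Pr[N\le(1-\eta)\rho]\le C\eta^{-2}\,(M/\rho+MZ_r/\ell)$.
\end{lemma}

\begin{proof}
Let $\ell'\ge\ell/2$ be the number of unexposed copies, and let
$p_u=d_uK_r/(\ell'-1)$. Given that one copy of $u$ is matched into $H_r$, each
other copy is so matched with probability at most $Z_r/(\ell'-3)$. Hence
$p_u(1-CMZ_r/\ell)\le\E I_u\le p_u$. For $u\ne w$ we have
$\E I_uI_w\le p_up_w(1+C/\ell)$. With $\rho'=\sum_{u\in A}(d_u-1)p_u\ge\rho$,
these bounds give $\E(N-\rho')^2\le M\rho'+C\rho'^2MZ_r/\ell$. Now apply
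Markov's inequality to $(N-\rho')^2$.
\end{proof}

\section{Expected degree distribution}\label{sec:expected}

In this section and the next, the degree sequence is light and $v$ is a uniform
vertex. Since $d_v$ is tight, we may treat $d_v$, $J$ and $l$ as fixed. We take
$S=S_J$.

By Lemma~\ref{lem:sym}(i), a source has color $l$ with probability about
$K_R/Z_R$, given the first $R$ layers. We need more than this, since the sources
are independent only when we condition on the whole graph. We must show that
$K_R/Z_R$ is close to the actual fraction of $\CC$ with color $l$. This holds
because two routes rarely merge far from the target.

\begin{lemma}\label{lem:merge}
With probability $1-o_R(1)$, either $Z_R=0$ or the following all hold:
$v\in\CC$; the routes from $s_1$ and $s_2$ to $S$ have length at most
$\log^2n$; and they enter $B_R$ from outside through different copies.
\end{lemma}

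\begin{proof}
Fix a large $Q$, a small $\eps$, and then a large $t$. A supercritical branching
process either dies out or tends to infinity. So by (F1), at a cost of $o_R(1)$,
we may assume that $Z_R\ge Q$ and $V_R\le\sqrt n$. By (F2), w.h.p.\ the sources
lie outside $B_R$.

\emph{Growth.} Choose $M$ and $1<\mu<\mu'$ with
$\sum_{d\le M}d(d-1)a_d>\mu'\delta$. Call step $r>R$ a \emph{failure} if
$Z_r<\mu Z_{r-1}$. Let $\tau$ be the first $r\ge R$ that is a failure or has
$Z_r\ge\eps\ell$. The numbers $Z_r$ grow geometrically for $R\le r<\tau$. So
$\tau=O(\log n)$, and \eqref{eq:vol} gives $V_r\le C\eps\ell$ for these $r$.

If $\eps$ is small, the vertices outside $B_r$ of degree at most $M$ then
satisfy $\sum d_u(d_u-1)\ge\mu'\ell$. By Lemma~\ref{lem:hit}, step $r+1$ fails
with conditional probability at most $C(1/Z_r+Z_r/\ell)$. Summing the two
geometric series, a failure occurs by step $\tau$ with probability at most
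$C(1/Q+\eps)$. Assume that none does, so that $Z_\tau\ge\eps\ell$.

\emph{Reaching the sources.} Given $\FF_\tau$, explore from a vertex
$s\notin B_\tau$, exposing one copy at a time. Until the exploration meets
$H_\tau$, each exposure does so with probability at least $\eps$. If it runs out
of copies within $t$ exposures without meeting $H_\tau$, the component of $s$
has at most $t+1$ vertices. By (F2), it follows that both sources are within
distance $t$ of $B_\tau$, except with probability $C(1-\eps)^t+o(1)$. In that
case $v\in\CC$ and both routes have length $O(\log n)$.

\emph{Merging.} If the routes enter $B_R$ through the same copy, their first
common vertex $u$ lies in some $L_r$ with $r>R$. If $r>\tau$, the sources are
within distance $2t$ of each other. If $u$ is itself a source, then one source
lies on the route of the other. Both events have probability $o(1)$, by (F2)
and (F3).

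Otherwise $R<r\le\tau$, and the routes enter $B_r$ through two different copies
of $u$. Let $f_u\le\min(d_u,Z_r)$ be the number of copies of $u$ in $H_r$. On
the $\FF_r$-measurable event that $r\le\tau$ and step $r$ is not a failure,
Lemma~\ref{lem:sym}(ii) bounds the conditional probability of such an entry by
\[
 \sum_{u\in L_r}\frac{f_u(f_u-1)}{Z_r(Z_r-1)}
 \le\sum_{u\in L_r}\min(1,d_u/Z_{r-1})^2 .
\]
Also $\Pr[u\in L_r\mid\FF_{r-1}]\le2d_uZ_{r-1}/\ell$ when $r\le\tau$. Summing
over $r$, the probability of a merger of this kind is at most
\[
 \frac2\ell\sum_ud_u\;\E\sum_{R\le r<\tau}Z_r\min(1,d_u/Z_r)^2
 \le\frac C\ell\sum_ud_u^2\min(1,d_u/Q).
\]
Here we split the inner sum at $Z_r=d_u$. Both parts are geometric, and the part
with $Z_r\le d_u$ is empty unless $d_u\ge Q$. Since $D_n^2$ is uniformly
integrable, the right side is arbitrarily small for large $Q$, uniformly in $n$.
All the other errors can be made arbitrarily small too.
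\end{proof}

Let $\Theta(v,l,J)$ be the fraction of $s\in\CC$ for which $\EE_s(v,l,J)$ holds,
and let $\theta_R=K_R/Z_R$ for the color $l$.

\begin{lemma}\label{lem:one}
$\E\big[(\Theta(v,l,J)-\theta_R)^2\big]=o_R(1)$.
\end{lemma}

\begin{proof}
If $Z_R=0$, then w.h.p.\ $v\notin\CC$ and both quantities vanish. Otherwise, by
Lemma~\ref{lem:pattern}, $\E[\Theta\mid\FF_R]$ and $\E[\Theta^2\mid\FF_R]$ are
the probabilities that $s_1$, and that both $s_1$ and $s_2$, have color $l$, up
to negligible errors. By Lemmas~\ref{lem:sym}(ii) and~\ref{lem:merge}, they
equal $\theta_R$ and $\theta_R^2+O(1/Z_R)$, up to errors of mean absolute value
$o_R(1)$. The term $1/Z_R$ also contributes $o_R(1)$. Expanding the square
proves the lemma.
\end{proof}

We can evaluate $\theta_R$ in the limit tree. Let $X^{(i)}$ be the branching
process behind copy $i$ of $v$, and let $d=d_v$. The set $S_J$ reaches two
levels further in the directions of $J$, so
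\begin{equation}\label{eq:theta}
 \theta_R=\frac{X_R^{(l)}}{\sum_{i\notin J}X^{(i)}_R+\sum_{i\in J}X^{(i)}_{R+2}}
 \;\longrightarrow\;
 \frac{W_l}{W_1+\dots+W_d+(\nu^2-1)\sum_{i\in J}W_i}
\end{equation}
almost surely as $R\to\infty$. By Lemma~\ref{lem:one}, the fractions
$\Theta(v,l,J)$ converge in distribution to these limits, jointly in $l$ and
$J$.

It remains to assemble the degree. For a set $I$ of copies of $v$, put
\[
 U_s(v,I)=\sum_{l\notin I}\sum_{J\subseteq I}(-1)^{|J|}\,
 \mathbf 1[\EE_s(v,l,J)].
\]
For $v\in\CC\setminus\{s\}$, inclusion--exclusion shows that $U_s(v,I)$ is the
indicator that $T_s$ uses no copy in $I$. For $v\notin\CC$ it is zero. Each copy
of $v$ contributes a factor $z+(1-z)\mathbf 1[\text{it is unobserved}]$ to
$z^{\deg_{G_k}(v)}$. So unless $v$ is a source,
\begin{equation}\label{eq:expand}
 \mathbf 1[v\in\CC]\;z^{\deg_{G_k}(v)}
 =\sum_Iz^{d-|I|}(1-z)^{|I|}\prod_{a=1}^kU_{s_a}(v,I).
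\end{equation}
Given $G$ and $v$, the sources are independent. The product therefore has
conditional expectation
\[
 \Big(\sum_{l\notin I}\sum_{J\subseteq I}(-1)^{|J|}\,\Theta(v,l,J)\Big)^{k}.
\]
This is bounded, and by~\eqref{eq:theta} it converges in distribution to
$q_{d,|I|}^{\,k}$. Comparing coefficients in~\eqref{eq:expand}, we see that
$\E A_j^\obs/n$ tends to the coefficient of $z^j$ in~\eqref{eq:gk}.

\section{Concentration}\label{sec:concentration}

Two distant vertices are observed by the same sources, so we must check that
their observed degrees are nearly independent. Let $v'$ be a second uniform
vertex, and use primes for the objects attached to it.

\begin{lemma}\label{lem:two}
Let $\Theta_2$ be the fraction of $s\in\CC$ for which both $\EE_s(v,l,J)$ and
$\EE_s(v',l',J')$ hold. Then
$\E\big[(\Theta_2-\theta_R\theta_R')^2\big]=o_R(1)$.
\end{lemma}

\begin{proof}
Condition on the first $R$ layers around both targets. W.h.p.\ $B_R$ and $B_R'$
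are disjoint. As before we may assume that $Z_R,Z'_R>0$. For $a=1,2$, let
$x_a\in H_R$ be the last copy of the path with the smallest word among those
that go from $s_a$ to $B_R$ and avoid $B_R'$. Define $x_a'\in H'_R$
symmetrically.

Permuting $H_R$ moves $x_1,x_2$ accordingly and leaves $x_1',x_2'$ unchanged,
and vice versa. As in Lemma~\ref{lem:sym}, these permutations preserve the joint
law of the graph and the sources. Condition on the invariant event that all four
copies exist, with $x_1\ne x_2$ and $x_1'\ne x_2'$. Then $(x_1,x_2)$ and
$(x'_1,x'_2)$ are independent uniform pairs of distinct copies.

By Lemma~\ref{lem:merge}, the routes to $S$ have length at most $\log^2n$, apart
from an event of probability $o_R(1)$. They are independent of $v'$, so by (F3)
they avoid $B_R'$ w.h.p. The same holds with the targets exchanged. Thus, apart
from an event of probability $o_R(1)$, the four copies are the true entry points
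of the four routes, and the invariant event holds. The first two conditional
moments of $\Theta_2$ are therefore $\theta_R\theta_R'$ and
$(\theta_R\theta'_R)^2$, up to errors of mean absolute value $o_R(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Apply~\eqref{eq:expand} at both $v$ and $v'$. Given $G$, $v$ and $v'$, the
expectation of $\prod_aU_{s_a}(v,I)\,U_{s_a}(v',I')$ is the $k$th power of a
signed sum of fractions $\Theta_2$. By Lemma~\ref{lem:two} this sum factors in
the limit, and by (F1) its two factors are asymptotically independent. The
probability that $v$ and $v'$ both lie in $\CC$ and have observed degree $j$
thus tends to the square of the limit found in Section~\ref{sec:expected}. So
the variance of $A_j^\obs/n$ tends to $0$.

The same argument applies to $\sum_i\prod_aU_{s_a}(v,\{i\})$, the number of
unobserved copies of $v\in\CC$. This number is at most $d_v$, so (F3) lets us
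truncate the degrees. We obtain
$\miss_k=\sum_d(d\,a_d/\delta)\,\E[q_{d,1}^{\,k}]$. When $d$ has the
distribution $d\,a_d/\delta$, the branching property shows that
$W'=(W_2+\dots+W_d)/\nu$ is a copy of $W$ independent of $W_1$. With $W=W_1$,
\[
 q_{d,1}=\frac{\nu W'}{W+\nu W'}-\frac{\nu W'}{\nu^2W+\nu W'}
 =\frac{(\nu^2-1)WW'}{(W+\nu W')(W'+\nu W)} .
\]
This vanishes if $WW'=0$. Otherwise it equals
$(\nu^2-1)/\big(1+\nu^2+\nu(W/W'+W'/W)\big)$, whose maximum $(\nu-1)/(\nu+1)$ is
attained at $W=W'$. The ratio of two independent, identically distributed
positive variables is arbitrarily close to $1$ with positive probability. Hence
this maximum is the essential supremum, and it is the limit of
$\miss_k^{1/k}$.
\end{proof}

\section{Infinite variance}\label{sec:heavy}

With heavy tails, the branches of a vertex grow doubly exponentially at
different rates. The fastest branch captures almost all sources, and each of the
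others gets a polynomially small share. We compute the exponents of these
shares. In this section $S=\{v\}$. All degrees are at least $3$, so
$|\CC|=n-o(n)$ w.h.p.\ by (F2).

\subsection{The limiting objects}

Let $\xi$ have generating function $h$. Then $\xi\ge2$ and
$\Pr[\xi\ge x]=\Theta(x^{-\sigma})$, where $\sigma=1$ in the setting of
Proposition~\ref{prop:three}. Following the classical treatment of branching
processes with infinite mean (see~\cite{SB}), put
\[
 f(p)=1-h(1-p)=\Pr[\bin(\xi,p)\ge1],\qquad b(u)=-\log f(\e^{-u}).
\]
The function $b$ is strictly increasing, with $b(0)=0$ and $b(u)\le u$. The
iterates of $f$ satisfy $f^{\circ r}(p)=\Pr[\bin(X_r,p)\ge1]$. With
$p=\e^{-u}$,
\[
 b'(u)=1-\frac{\Pr[\bin(\xi,p)\ge2]}{f(p)},\qquad
 \Pr[\bin(\xi,p)\ge2]\ge c\Pr[\xi\ge2/p]\ge c\,p^\sigma .
\]
Since $f(p)=\Theta(\E\min(1,\xi p))$, we obtain
\begin{align}
 b(u)&=\sigma u+O(1), & b'(u)&\le1-c &&\text{if }\sigma<1,\label{eq:b}\\
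 b(u)&=u-\log(1+u)+O(1), & b'(u)&\le1-c/(1+u) &&\text{if }\sigma=1.\label{eq:b1}
\end{align}
From here until Section~\ref{sec:three}, the degree sequence is heavy.

\begin{lemma}\label{lem:Y}
$Y>0$ almost surely. Its distribution function $F$ is continuous and strictly
increasing on $(0,\infty)$, and $F(\sigma y)=h(F(y))$.
\end{lemma}

\begin{proof}
Splitting at the first generation gives $Y=\sigma\max_{i\le\xi}Y_i$, which is
the functional equation. For $\psi(y)=-\log\Pr[Y>y]$ it reads
$\psi(\sigma y)=b(\psi(y))$.

Let $p_r=\exp(-y\sigma^{-r})$. Then $p_rX_r$ tends to $\infty$ if $Y>y$ and to
$0$ if $Y<y$. So at continuity points,
$\psi(y)=\lim_rb^{\circ r}(y\sigma^{-r})$, and \eqref{eq:b} gives
$|\psi(y)-y|\le C$. By monotonicity this bound holds for all $y>0$, and also for
left limits.

Since $b$ is a strict contraction, $\psi(\sigma^ry)\to0$, so $Y>0$. For the same
reason, a jump of $\psi$ at $y$ is at most $(1-c)^r$ times its jump at
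$y\sigma^{-r}$. The latter is at most $2C$, so there are no jumps. Finally, if
$\psi(y)=\psi(y')$, then $\psi(y\sigma^{-r})=\psi(y'\sigma^{-r})$ for all $r$,
as $b$ is injective. This forces $y=y'$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
Let $(y_t,z_t)$ be the orbit under~\eqref{eq:map} of a point with
$0<y_0\le z_0\le\sigma\gamma$.
\begin{enumerate}
\item[(i)] Uniformly on compact sets of starting points, $z_t\to1$, and
$z_t-y_t$ is constant after a bounded number of steps. The function $\Gamma$ is
well defined and continuous, and $\Gamma(\sigma y,\sigma z)=\Gamma(y,z)$.
\item[(ii)] $\Gamma(\cdot,z)$ is strictly decreasing on $(0,z]$, and
$\Gamma(z,z)=0$.
\item[(iii)] $\Gamma(\sigma z,z)\le\kappa^*$ for all $z$, with equality at
$z=\sigma\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\gamma\le1/(1+\sigma)$. So for $z\le\sigma\gamma$ the map just divides
both coordinates by $\sigma$, and the choice of the initial power of $\sigma$
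does not matter. Both coordinates increase, and $z_t-y_t$ never decreases. The
increment of $z_t$ is at least $(1-\sigma)\min(\gamma,z_0,1-z_t)$, so $z_t\to1$.
Let $t^*$ be the first $t$ with $y_t\ge\sigma\min(\gamma,1-z_t)$. From $t^*$ on,
the two increments are equal. This proves (i). For (ii), note that $z_t$ does
not depend on $y_0$, while $y_t$ is strictly increasing in $y_0$.

For (iii), start from $y_0=\sigma z_0$ and put $z_{-1}=y_0$. Suppose that
$t<t^*$ and $y_t=z_{t-1}$. Then
$z_{t-1}/\sigma<\min(\gamma,1-z_t)\le\min(\gamma,1-z_{t-1})$, and so
$z_t=z_{t-1}/\sigma=y_{t+1}$. By induction, $\Gamma=z_{t^*}-z_{t^*-1}$, which is
at most $(1-\sigma)\gamma=\kappa^*$. If $z_0=\sigma\gamma$, then
$(y_1,z_1)=(\sigma\gamma,\gamma)$, and the difference already equals $\kappa^*$.
\end{proof}

\subsection{The size of a color}

The tail bounds imply that, for $x\ge1$,
\begin{equation}\label{eq:tails}
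 \sum_{d_u>x}d_u\le Cnx^{-\sigma},\qquad
 \sum_{d_u\le x}d_u^2\le Cnx^{1-\sigma}.
\end{equation}
They also give a constant $\Lambda$ such that, for $\Lambda\le x\le\Delta$, the
vertices with degree in $[x/\Lambda,x]$ have volume at least $cnx^{-\sigma}$.

The growth of a color in one step is governed by a single degree $m$. Three
things limit it: the maximum degree, the largest degree that $K_r$ copies are
likely to find, and the degree $n/Z_r$ above which a vertex is contested by many
copies.

\begin{lemma}\label{lem:step}
There are constants $\lambda_0$ and $C$ with the following property. Condition
on $\FF_r$, and let $m=\min(\Delta,K_r^{1/\sigma},n/Z_r)$. Suppose that
$V_r\le5Z_r$ and $\lambda_0\le\lambda\le\sqrt m$. Then, with probability at
least $1-C\lambda^{-\sigma}$,
\[
 \lambda^{-1}K_rm^{1-\sigma}\le K_{r+1}\le\lambda K_rm^{1-\sigma},
\]
and $L_{r+1}$ contains at least $K_r/m$ vertices of the chosen color.
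\end{lemma}

\begin{proof}
Write $K=K_r$ and $Z=Z_r$. Note that $V_r\le5n/m\le\ell/2$.

For the upper bound, let $x=\lambda K^{1/\sigma}$. By~\eqref{eq:tails}, the
probability that a copy of our color finds a new vertex of degree above $x$ is
at most $CKx^{-\sigma}=C\lambda^{-\sigma}$. By Lemma~\ref{lem:sym}(i), a vertex
$u\notin B_r$ lies in $L_{r+1}$ and has our color with probability at most
$(K/Z)\min(1,d_uZ/n)$. So the expected volume of such vertices with $d_u\le x$
is at most
\[
 \frac KZ\sum_{d_u\le x}d_u\min(1,d_uZ/n)
 \le CK\min(x,\Delta,n/Z)^{1-\sigma}\le CK(\lambda m)^{1-\sigma},
\]
where we split the sum at $d_u=n/Z$ and used~\eqref{eq:tails}. Markov's
inequality gives the claim.

For the lower bound, let $x=m/\lambda\ge\lambda_0$, and let $A$ be the set of
vertices outside $B_r$ with degree in $[x/\Lambda,x]$. Since
$V_r\le5n/(\lambda x)\le5nx^{-\sigma}/\lambda$, we have
$\vol(A)\ge cnx^{-\sigma}$ if $\lambda_0$ is large. In Lemma~\ref{lem:hit} we
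thus have $\rho\ge cKx^{1-\sigma}$. So $N\ge cKx^{1-\sigma}$, except with
probability at most $C(x^\sigma/K+xZ/n)\le C\lambda^{-\sigma}$. For large
$\lambda_0$, this gives $K_{r+1}\ge N\ge\lambda^{-1}Km^{1-\sigma}$. The number
of vertices contributing to $N$ is at least $N/x\ge K/m$.
\end{proof}

Now let $v$ be uniform. Write $K_r^{(i)}$ for the number of copies of color $i$
in $H_r$, and put $Y_i^R=\sigma^R\log K_R^{(i)}$.

\begin{lemma}\label{lem:basin}
Fix $\eta>0$. With probability $1-o_R(1)$, for every copy $i$ of $v$, the number
of vertices of color $i$ lies between $n^{1-\Gamma_i-\eta}$ and
$n^{1-\Gamma_i+\eta}$, where
\[
 \Gamma_i=\Gamma\big(Y_i^R/\log n,\;\max\nolimits_lY_l^R/\log n\big).
\]
\end{lemma}

\begin{proof}
By (F1) and Lemma~\ref{lem:Y}, we may assume that $B_R$ is a tree, that
$d_v\le M$, and that all $Y_i^R$ lie in $[1/M,M]$. For a large constant $M$, the
cost of this is arbitrarily small, uniformly over large $R$. Since all degrees
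are at least $3$, we then have $V_R\le3Z_R$.

At each step $r\ge R$ below, we apply Lemma~\ref{lem:step} with
$\lambda=\e^r$, to each color and to all colors merged. The total failure
probability is at most $CM\sum_{r\ge R}\e^{-\sigma r}=o_R(1)$. We will see that
$\log m$ exceeds any prescribed multiple of $r$ when $R$ and then $n$ are large.
So $\lambda\le\sqrt m$, each $K_r^{(i)}$ increases, and $Z_{r+1}\ge2Z_r$.
By~\eqref{eq:vol}, the hypothesis $V_r\le5Z_r$ is maintained.

\emph{Doubly exponential growth.} Let $r_1=O(\log\log n)$ be the largest integer
with $4M\sigma^{-r_1}\le\sigma\gamma\log n$. We claim that, for $R\le r\le r_1$,
\[
 \big|\sigma^r\log K_r-\sigma^R\log K_R\big|\le\sum_{t=R}^{r-1}t\,\sigma^{t+1}
\]
for each color, and also with $Z$ in place of $K$. The right side is $o_R(1)$.
If the claim holds at $r$ and $R$ is large, all these quantities
$\sigma^r\log K_r$ lie in $[1/(2M),2M]$. Then $Z_r^{1/\sigma}\le n^{\gamma/2}$,
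so $m=K_r^{1/\sigma}$ and $\log m\ge\sigma^{-r}/(2M)$. Lemma~\ref{lem:step}
gives $|\log K_{r+1}-\sigma^{-1}\log K_r|\le r$, which is the inductive step.

\emph{The remaining steps.} Put
\[
 y_0=\frac{\sigma^{-r_1}Y_i^R}{\log n},\qquad
 z_0=\frac{\sigma^{-r_1}\max_lY_l^R}{\log n}.
\]
These points lie in a compact subset of $\{0<y\le z\le\sigma\gamma\}$ that
depends on neither $n$ nor $R$, and $\Gamma(y_0,z_0)=\Gamma_i$. By the claim,
$(\log_nK^{(i)}_{r_1},\log_nZ_{r_1})=(y_0,z_0)+o_R(1)$.
Lemma~\ref{lem:Gamma}(i) gives a constant $T$ such that $z_T-y_T=\Gamma_i$ and
$z_T\ge1-\eta/4$.

For $t\le T$, both $y_t\ge y_0$ and $1-z_t\ge\sigma^t(1-z_0)$ are bounded away
from $0$. During these steps we therefore have $m\ge n^c$ and
$\lambda=n^{o(1)}$. Lemma~\ref{lem:step} says that
$(\log_nK^{(i)}_r,\log_nZ_r)$ follows~\eqref{eq:map} with error $o(1)$ per step.
The map is Lipschitz. So at $r=r_1+T$, for large $R$ and $n$,
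\[
 |\log_nK^{(i)}_r-y_T|\le\eta/8,\qquad|\log_nZ_r-z_T|\le\eta/8 .
\]

\emph{Counting vertices.} One more use of Lemma~\ref{lem:step} finds at least
$K_r^{(i)}Z_r/n\ge n^{1-\Gamma_i-3\eta/4}$ vertices of color $i$ in $L_{r+1}$.
On the other hand, $B_r$ contains at most
$\sum_{t<r}K_t^{(i)}\le r\,n^{1-\Gamma_i+\eta/8}$ vertices of color $i$. By
Lemma~\ref{lem:sym}(i), the conditional expectation of the number outside $B_r$
is at most $nK^{(i)}_r/Z_r\le n^{1-\Gamma_i+\eta/4}$. Markov's inequality
completes the proof.
\end{proof}

\subsection{The observed graph}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $1/\log n=\omega_n\sigma^{r_n}$, with $r_n$ an integer and
$\omega_n\in[\sigma,1]$. It suffices to work along a subsequence on which
$\omega_n\to\omega$.

Let $e$ be a uniform edge, made of a copy $x$ of $v$ and a copy $x'$ of $w$. It
lies in $T_s$ exactly when the route from $s$ to $v$ ends with $x$, or the route
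from $s$ to $w$ ends with $x'$. By (F3), the conclusion of
Lemma~\ref{lem:basin} holds at both $v$ and $w$ with probability $1-o_R(1)$. Let
$\Phi^R(e)$ be the smaller of the values $\Gamma_i$ for $x$ and for $x'$,
computed with $\omega$ in place of $1/\log n$. This depends only on a ball of
fixed radius around $e$. By Lemma~\ref{lem:Gamma}(i), for each $\eta>0$ and with
probability $1-o_R(1)$,
\begin{equation}\label{eq:count}
 n^{1-\Phi^R(e)-\eta}\le\big|\{s\in\CC:e\in T_s\}\big|\le n^{1-\Phi^R(e)+\eta}.
\end{equation}
Given~\eqref{eq:count}, the $k$ independent sources observe $e$ w.h.p.\ if
$\Phi^R(e)\le\kappa-2\eta$, and miss it w.h.p.\ if $\Phi^R(e)\ge\kappa+2\eta$.

In the limit tree, the branches behind $x$ and $x'$ have independent growth
rates $Y$ and $Y'$. The largest rate among the other copies of $v$ is
$Y'/\sigma$, and the largest among the other copies of $w$ is $Y/\sigma$. Hence
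$\Phi^R(e)\to\Phi=\Phi_\omega(Y,Y')$ almost surely as $R\to\infty$. If
$\kappa>0$, then Lemmas~\ref{lem:Y} and~\ref{lem:Gamma}(ii) give
$\Pr[\Phi=\kappa]=0$. Letting $\eta\to0$, we conclude that with probability
$1-o_R(1)$,
\begin{equation}\label{eq:rule}
 e\in G_k\quad\Longleftrightarrow\quad\Phi^R(e)\le\kappa .
\end{equation}

The rule~\eqref{eq:rule} also holds for $\kappa=0$. Edges with $\Phi>0$ are
handled as above. If $\Phi=0$, then almost surely one of the two copies, say
$x$, has strictly the largest rate at its vertex $v$. Then $\Phi^R(e)=0$ for all
large $R$, and every other copy $i$ of $v$ has $\Gamma_i$ bounded away from $0$.
By Lemma~\ref{lem:basin}, these other colors contain $o(n)$ vertices in total.
Since $v\in\CC$ and $|\CC|=n-o(n)$ w.h.p., we get $e\in T_{s_1}$ w.h.p.

By~\eqref{eq:rule}, the observed degree agrees with a function of a ball of
fixed radius at all but an expected $o_R(1)$ fraction of the vertices. At the
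root of the limit tree, the two rates of the $i$th edge are $Y_i$ and $Y_i'$. We
apply (F1) and let $R\to\infty$. This shows that $A_j^\obs/n$ converges in
probability to $\Pr[\,|\{i\le D:\Phi_\omega(Y_i,Y'_i)\le\kappa\}|=j\,]$.
Replacing $\omega$ by $\omega_n$ changes this by $o(1)$. For $\kappa>0$ this is
because there is no atom at $\kappa$, and for $\kappa=0$ the event does not
depend on $\omega$. Finally, $\Phi_{\omega_n}=\Phi_{1/\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Along the same subsequences, \eqref{eq:rule} and (F1) show that the fraction of
observed edges tends to $\Pr[\Phi_\omega(Y,Y')\le\kappa]$. Taking $k=1$, the
fraction of edges in $T_{s_1}$ tends to $\Pr[\Phi_\omega(Y,Y')=0]$.

(a) For $\kappa=0$ the two fractions agree. Moreover,
$\Phi_\omega(Y_i,Y_i')=0$ exactly when $Y_i=\max_lY_l$ or
$Y_i\le\sigma^2\max_lY_l$. By Lemma~\ref{lem:Y}, the variables $F(Y_i)$ are
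uniform. If their maximum is $t$, the second condition reads
$F(Y_i)\le h(h(t))$. This is~\eqref{eq:ackm}.

(b) By Lemma~\ref{lem:Y}, the pair $(\omega Y,\omega Y')$ falls in any nonempty
open subset of $(0,\infty)^2$ with positive probability. We use the three parts
of Lemma~\ref{lem:Gamma}. If $Y$ is slightly below $Y'/\sigma$, then both terms
of $\Phi_\omega$ are positive and the first is small, so
$0<\Phi_\omega<\kappa$. If $\omega Y$ and $\omega Y'$ are both close to
$\sigma^2\gamma$, then $\Phi_\omega$ is close to $\kappa^*>\kappa$. Thus
$\Pr[0<\Phi_\omega<\kappa]$ and $\Pr[\Phi_\omega>\kappa]$ are positive. By
Fatou's lemma they are lower semicontinuous in $\omega$, so they are bounded
away from $0$ on $[\sigma,1]$.

(c) By symmetry, suppose that $Y\ge Y'$. Lemma~\ref{lem:Gamma}(ii) and (iii)
give
\[
 \Phi_\omega(Y,Y')\le\Gamma(\omega Y,\omega Y'/\sigma)
 \le\Gamma(\omega Y',\omega Y'/\sigma)\le\kappa^*\le\kappa .\qedhere
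\]
\end{proof}

\subsection{The exponent $\alpha=3$}\label{sec:three}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We first show that $\sup_p\Pr[\bin(X_r,p)=1]\to0$. Let $u_0=-\log p$ and
$u_{t+1}=b(u_t)$. By the chain rule,
\[
 \Pr[\bin(X_r,p)=1]=p\,(f^{\circ r})'(p)=\e^{-u_r}\prod_{i=1}^rb'(u_{r-i}).
\]
Fix $M$. If $u_r>M$, this is at most $\e^{-M}$. Otherwise, \eqref{eq:b1} and
$b(u)\le u$ give $u_{r-i}\le M+i\,(\log(1+u_{r-i})+C)$, so that
$u_{r-i}\le C_M\,i\log(i+1)$. The series $\sum_i1/(i\log(i+1))$ diverges, and so
by~\eqref{eq:b1} the product tends to $0$, uniformly over such $p$.

Now let $X_r'$ be an independent copy of $X_r$. Since
$\int_0^\infty\E[X_r\e^{-tX_r}]\,dt=1$,
\[
 \E\frac{X_rX_r'}{(X_r+X_r')^2}
 =\int_0^\infty t\,\big(\E[X_r\e^{-tX_r}]\big)^2dt
 \le\sup_t\E[tX_r\e^{-tX_r}]
 \le\sup_p\Pr[\bin(X_r,p)=1].
\]
For the last step we took $p=1-\e^{-t}$ and used $p/(1-p)\ge t$. Hence
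$\min(X_r,X_r')/\max(X_r,X_r')\to0$ in probability.

By (F1), the most frequent color at a uniform vertex $v$ therefore makes up an
expected fraction $1-o_R(1)$ of $H_R$. By Lemma~\ref{lem:sym}(i), all $k$
sources have this color with probability $1-o_R(1)$. So w.h.p.\ all but $o(n)$
vertices have the same parent edge in all $k$ trees.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Regular graphs}

For a $\delta$-regular graph with $\delta\ge3$, the limit $W$ is constant and
$\nu^2-1=\delta(\delta-2)$. Then $q_{\delta,m}$ is not random:
\[
 q_{\delta,m}=\Big(1-\frac m\delta\Big)\int_0^1(1-x^{\delta-2})^m\,dx
 =\Big(1-\frac m\delta\Big)\prod_{i=1}^m\frac{(\delta-2)i}{1+(\delta-2)i}\;.
\]
In particular, $\miss_k=(1-2/\delta)^k$. For cubic graphs,
\[
 g_k^\obs(z)=z^3+3^{1-k}z^2(1-z)+3^{1-2k}z(1-z)^2 .
\]
At $k=1$ this is $(z+z^2+z^3)/3$, in agreement with~\cite{ACKM}.

The spurious power law found in~\cite{ACKM} survives any fixed number of
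sources. Since $q_{\delta,m}$ is not random, the observed copies of a vertex
form, in the limit, a union of $k$ independent random sets, each uniform given
its size. Let $\delta\to\infty$ with $k$ and $m\ge1$ fixed. By the formula for
regular graphs in~\cite{ACKM}, each set has size $m+1$ with probability
$(1+o(1))/(\delta m)$, and has size above $1$ with probability
$O(\delta^{-1}\log\delta)$. Outcomes with two sets of size above $1$ are thus
negligible, and sets of bounded size overlap with probability $O(1/\delta)$. So
the limiting fraction of vertices with observed degree $k+m$ is
\[
 (1+o(1))\,\frac{k}{\delta m}\;.
\]
The extra sources shift the power law and multiply it by $k$, without changing
its exponent.

\subsection{Poisson degree distributions}

Consider $G(n,\delta/n)$ with $\delta>1$, with the edges at each vertex numbered
at random. Given its degrees, this graph is a configuration model conditioned to
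be simple. The degree sequence is light in probability, and for light sequences
the conditioning event has probability bounded away from $0$~\cite{Janson}. So
Theorem~\ref{thm:light} applies, with $\nu=\delta$, and gives
$\miss_k\le\big((\delta-1)/(\delta+1)\big)^k$. Normalized to have mean $1$, the
variable $W$ has variance $1/(\delta-1)$. Hence, by~\eqref{eq:miss},
\[
 \miss_k\to\e^{-2c}\qquad\text{as }\delta\to\infty\text{ with }k/\delta\to c .
\]

More generally, take a light sequence with minimum degree at least $3$. One tree
has $n-o(n)$ edges, so $\miss_1=1-2/\delta$, and Jensen's inequality gives
\[
 \Big(1-\frac{2}{\E D}\Big)^{k}\le\miss_k\le\Big(1-\frac{2\,\E D}{\E D^2}\Big)^{k}.
\]
Whenever $\E D^2=O(\delta^2)$, the number of sources needed to see a given
fraction of the edges is therefore linear in the mean degree. This matches the
scaling that Clauset and Moore~\cite{CM} observed when estimating exponents.
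Theorem~\ref{thm:heavy} shows that no bound in terms of the mean degree alone
can hold for $2<\alpha<3$ as $n\to\infty$.

\section{Conclusions}

The value of an additional traceroute source depends on the second moment of the
degrees. When it is finite, each source sees each typical edge with probability
bounded away from zero, and the bias decays exponentially in the number of
sources. For the exponents usually attributed to the Internet, nearly all
sources reach a typical vertex through the same edge. In that range, close
agreement between the maps from different sources is not evidence that the maps
are complete.

Several questions remain. Our error terms are $o(n)$, whereas~\cite{ACKM}
obtains $n^{1-\zeta}$ for one source. For heavy sequences the growth phase lasts
only about $\log\log n$ steps, so the limit may be approached slowly, and
explicit rates would be useful. At $\alpha=3$ we have shown that the number of
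sources must diverge, but not how fast.

Finally, we have assumed that ties between shortest paths are broken as in BFS,
and that sources are placed at random. Other rules for ties can behave
differently when the variance is infinite~\cite{HK}. It would also be
interesting to know whether a careful placement of the sources can beat the
exponent $(3-\alpha)\gamma$.

\end{document}
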